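\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\distr}{\mathrm{distr}^*}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Almost eigenvectors of random regular graphs without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d\geq 3$ be fixed. Backhausz and Szegedy proved that every almost eigenvector of a large random $d$-regular graph with entry sum $0$ is locally close to a multiple of a Gaussian wave on the $d$-regular tree. We give a short proof of this theorem, including the endpoints of the spectrum and the version for several eigenvectors. It uses no information theory. Edge switchings and a comparison of volumes of ellipsoids show that the local limit of an almost eigenvector has a Markov property after an arbitrary multiple of the Gaussian wave is added to it. The heat equation then shows that only Gaussian processes behave in this way.
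\end{abstract}

\section{Introduction}

Fix $d\geq 3$, and let $G(n,d)$ be a uniformly chosen simple $d$-regular graph on $n$ vertices. Its eigenvalues follow the Kesten--McKay law \cite{kesten,mckay}, and by Friedman's theorem \cite{friedman} none of the nontrivial ones strays from the support of this law. For the eigenvectors, Elon \cite{elon} studied a model that consists of invariant Gaussian solutions of the eigenvector equation on the infinite $d$-regular tree. These are called Gaussian waves. Backhausz and Szegedy \cite{BS} showed that the model is correct up to a scalar factor, not only for eigenvectors but for all vectors that nearly solve the eigenvector equation. The purpose of this paper is to give a simpler proof of their theorem.

The original proof rests on entropy. A count of colored regular graphs gives an entropy inequality for balls of every radius, which is then transferred to differential entropy. The spectra of the covariance matrices of balls show that the inequality is asymptotically sharp for the Gaussian wave. Finally, de Bruijn's identity and a study of the equality case identify the Gaussian wave as the only extremizer. Dembo and McKenzie \cite{DM} extended the result to trees of finite cone type. They simplified the Gaussian computation and the heat flow by means of the Green's function, while keeping the entropy scheme. For proper eigenvectors more is known. He, Huang and Yau \cite{HHY} showed, using local laws, that the scalar factor is $1$ for the extreme eigenvectors. He, Huang and Wang \cite{HHW} did so in the bulk, by a quantitative entropy argument combined with the theorem of \cite{BS}.

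Our proof has two steps, and neither involves entropy, Fisher information or the enumeration of graphs. In the first step we switch two edges whose endpoints carry the same values. This does not affect the eigenvector equation, but it exchanges what is seen behind the two edges. So for a fixed vector, only an exponentially small fraction of the graphs show a conditional dependence between the two sides of an edge. Integrating over the vector, we find that for most graphs the vectors showing such a dependence fill an exponentially small part of a certain ellipsoid. A random point of this ellipsoid looks like a Gaussian wave, and an almost eigenvector is very short in the norm that the ellipsoid defines. It follows that the local limit of an almost eigenvector, plus any positive multiple of an independent Gaussian wave, is a Markov process. In the second step we differentiate this Markov property with respect to the variance of the added wave. The resulting identity, evaluated at mirror symmetric configurations, forces Gaussianity.

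Several ingredients come from earlier work. We take from \cite{BS,BS2} the language of typical processes, smoothing by the Gaussian wave and the $2$-Markov property. The device of differentiating a conditional independence along the heat flow appears in Appendix A of \cite{BS}. Gaussian waves were approximated by linear images of white noise in \cite{HV}. The resolvent noise that we use appears in \cite{DM} and \cite{HHW}, and a basis built from the Green's function is used for the heat flow in \cite{DM}. The concentration estimate follows Chatterjee's method of exchangeable pairs \cite{chatterjee}, which Cook \cite{cook} combined with switchings. The last lemma uses P\'olya's characterization of the normal law \cite{polya}, and it is akin to Weiss's theorem on reversible autoregressions \cite{weiss}. What appears to be new is the direct derivation of the Markov property, and the fact that this property alone suffices.

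{\bf Outline of the paper.} The results are stated in Chapter \ref{ch:main}. Chapter \ref{ch:prelim} lists the three facts that we quote and introduces the noise. Chapter \ref{ch:typ} reduces the main theorem to a statement on the tree. Chapter \ref{ch:switch} contains the switching argument, and Chapter \ref{ch:markov} deduces the Markov property. The proof is completed in Chapter \ref{ch:heat}. Chapter \ref{ch:several} treats several eigenvectors.

\section{The main theorem}\label{ch:main}

Throughout, graphs are simple and $d$-regular with vertex set $[n]$, the product $dn$ is even, and $A=A_G$ is the adjacency matrix. A unit vector $v\in\R^n$ is a \emph{$\delta$-almost eigenvector} with eigenvalue $\lambda\in\R$ if $\|(A-\lambda)v\|\leq\delta$. We put
\[\Lambda=[-2\sqrt{d-1},\,2\sqrt{d-1}\,].\]

Let $T_d$ be the infinite $d$-regular tree, with vertex set $V_d$, root $o$ and adjacency operator $A_T$. A \emph{random covering} $\phi:T_d\to G$ sends $o$ to a uniform vertex. It is extended outwards by independent uniform choices, so that the neighbors of each $u$ are mapped bijectively to those of $\phi(u)$. For a function $f$ on $[n]$, the law of $f\circ\phi$ is denoted by $\distr(f,G)$. This law is \emph{invariant}, that is, preserved by all automorphisms of $T_d$. We fix a metric for the weak topology on laws of processes indexed by $V_d$, and we often identify a process with its law.

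An \emph{eigenvector process} with eigenvalue $\lambda$ is an invariant real process $X$ with $\E X_o^2<\infty$ and $\sum_{u\sim o}X_u=\lambda X_o$ almost surely. For $\lambda\in\Lambda$ exactly one such process is Gaussian with variance $1$ (see \cite{elon}, or Chapter \ref{ch:prelim}). It is the \emph{Gaussian wave} $\Psi_\lambda$.

\begin{theorem}[Main theorem, \cite{BS}]\label{main}
For every $\varepsilon>0$ there are $N$ and $\delta>0$ such that for $n\geq N$ the graph $G=G(n,d)$ has the following property with probability at least $1-\varepsilon$. If $v$ is any $\delta$-almost eigenvector of $G$ with entry sum $0$, then $\distr(\sqrt n\,v,G)$ is within distance $\varepsilon$ of $\sigma\Psi_\lambda$ for some $\sigma\in[0,1]$ and $\lambda\in\Lambda$.
\end{theorem}

The marginal at the root gives the weak form of the theorem: the entry distribution of $\sqrt n\,v$ is close to a centered normal law of variance at most $1$. In the 2016 version of \cite{BS} the factor $\sigma$ is displayed only in the weak form. It is needed in both, as the localized almost eigenvectors in Chapter 3 of that paper show.

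\begin{theorem}[Several eigenvectors, \cite{BS}]\label{several}
For every $\varepsilon>0$ and $J\in\mathbb N$ there are $N$ and $\delta>0$ such that for $n\geq N$ the following holds with probability at least $1-\varepsilon$. If $v^1,\dots,v^J$ are $\delta$-almost eigenvectors of $G=G(n,d)$ with entry sum $0$, whose eigenvalues differ by at most $\delta$, then $\distr(\sqrt n(v^1,\dots,v^J),G)$ is within distance $\varepsilon$ of a jointly Gaussian $J$-tuple of eigenvector processes with a common eigenvalue in $\Lambda$.
\end{theorem}

\section{Preliminaries}\label{ch:prelim}

\subsubsection*{Random regular graphs}

We quote three results. ``With high probability'' means with probability tending to $1$ as $n\to\infty$.

\begin{itemize}
\item[(F1)] For each $\delta>0$, with high probability all eigenvalues of $G(n,d)$ on the space of vectors with entry sum $0$ are within $\delta$ of $\Lambda$ \cite{friedman}.
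\item[(F2)] For each $k$, the number of $k$-cycles of $G(n,d)$ is bounded in probability \cite{bollobas}.
\item[(F3)] The spectral measure $\rho$ of $A_T$ at $o$ has density $d\sqrt{4(d-1)-x^2}/(2\pi(d^2-x^2))$ on $\Lambda$. It is the weak limit of the eigenvalue distributions of any sequence of $d$-regular graphs with $o(n)$ cycles of each fixed length \cite{kesten,mckay}.
\end{itemize}

As in \cite{BS}, (F1) serves only to place the eigenvalue in $\Lambda$. Let $\cG_n$ be the set of graphs with at most $\sqrt n$ cycles of length at most $2r+1$. By (F2) we can let $r=r_n\to\infty$ so slowly that $r=O(\log\log n)$ and $G(n,d)\in\cG_n$ with high probability.

\subsubsection*{Covariances and free sets}

Fix $\lambda\in\Lambda$. An eigenvector process $X$ is centered, since $\lambda\neq d$. By invariance and the eigenvector equation, its covariance at distance $k$ is $c_k\E X_o^2$, where
\[c_0=1,\qquad c_1=\lambda/d,\qquad (d-1)c_{k+1}=\lambda c_k-c_{k-1}\quad(k\geq1).\]
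In particular $\Psi_\lambda$ is unique. Note that $|c_1|<1$ and $c_2<1$. Let $\zeta$ be a root of
\begin{equation}\label{zeta}
1+(d-1)\zeta^2=\lambda\zeta ,
\end{equation}
so that $|\zeta|^2=1/(d-1)$. In the interior of $\Lambda$ the number $\zeta$ is not real, and at the endpoints it is a real double root. In these two cases we have, respectively,
\begin{equation}\label{ck}
c_k=\operatorname{Re}(\omega\zeta^k)\ \text{ for some }\omega\neq0,\qquad\qquad c_k=\Bigl(1+\frac{d-2}{d}\,k\Bigr)\zeta^k .
\end{equation}

Root the tree at an edge $e$, so that every vertex has $d-1$ children. We call a finite set $S\supseteq e$ \emph{free} if every vertex of $S\setminus e$ has a sibling outside $S$.

\begin{lemma}\label{free}
The restriction of $\Psi=\Psi_\lambda$ to a free set has a nonsingular covariance matrix.
\end{lemma}

\begin{proof}
Consider a nontrivial linear relation among the $\Psi_u$, $u\in S$. Since $|c_1|<1$, it involves a vertex outside $e$. Take such a vertex $u$ farthest from $e$, and a sibling $u'\notin S$. Exchanging the branches at $u$ and $u'$ fixes the other vertices in the relation. By invariance $\Psi_u=\Psi_{u'}$, contradicting $c_2<1$.
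\end{proof}

\subsubsection*{Noise}

Fix $t>0$. For $s>0$ put $z=\lambda+is$ and $\varphi(x)=\kappa/|x-z|$, where $\kappa=\kappa(s)>0$ is defined by $\int\varphi^2\,d\rho=t$. Let $W^s=\varphi(A_T)g$, where $g$ is a field of independent standard normal variables on $V_d$. This is an invariant Gaussian process of variance $t$.

\begin{lemma}\label{wave}
As $s\to0$ we have $s/\kappa\to0$ and $W^s\to\sqrt t\,\Psi_\lambda$ in law.
\end{lemma}

\begin{proof}
By dominated and monotone convergence,
\[\frac{ts^2}{\kappa^2}=\int\frac{s^2\,d\rho}{|x-z|^2}\to\rho(\{\lambda\})=0,\qquad \frac{t}{\kappa^2}\to\int\frac{d\rho}{(x-\lambda)^2}=\infty .\]
The last integral diverges at the endpoints of $\Lambda$ too. The variance of $((A_T-\lambda)W^s)_o$ is $\int(x-\lambda)^2\varphi^2\,d\rho\leq\kappa^2\to0$. So every subsequential limit of $W^s$ is a Gaussian eigenvector process of variance $t$. This also proves that $\Psi_\lambda$ exists.
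\end{proof}

On a finite graph the role of $W^s$ is played by the ellipsoids
\[\cE_G(\beta)=\{y\in\R^n:\ \|(A_G-z)y\|\leq\beta\kappa\sqrt n\}.\]
The set $\cE_G(\beta)$ is the image under $\varphi(A_G)$ of the ball of radius $\beta\sqrt n$. For fixed $s$, applying (F3) to $\log\varphi$ gives
\begin{equation}\label{volume}
\vol\cE_G(\beta)=\beta^n\,\Omega_n\exp(o(n))\qquad\text{uniformly for }G\in\cG_n,
\end{equation}
where $\Omega_n$ depends on neither $G$ nor $\beta$.

\begin{lemma}\label{noise}
Fix $s$. Suppose that $G_n\in\cG_n$ and $\distr(f_n,G_n)\to X$ along a sequence of values of $n$. If $w_n$ is uniform in $\cE_{G_n}(1)$, then $\distr(f_n+w_n,G_n)$ converges in probability to the law of the independent sum $X+W^s$.
\end{lemma}

\begin{proof}
Write $w_n=\varphi(A)u_n$, with $u_n$ uniform in the ball of radius $\sqrt n$. We can couple $u_n$ with a standard Gaussian vector $g_n$ so that $\|u_n-g_n\|/\sqrt n\to0$ in probability. It suffices to integrate a bounded Lipschitz function $\Phi$ of finitely many coordinates. Changing a vector by $\eta\sqrt n$ in norm changes this integral by $O(\eta)$. So we may replace $u_n$ by $g_n$. We may also replace $\varphi$, both on $G_n$ and on $T_d$, by a polynomial $\varphi_0$ that is uniformly close to it on $[-d,d]$.

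The integral is now an average of $n$ bounded terms, one for each value of $\phi(o)$. Each term depends on $g_n$ only in a ball of bounded radius around that vertex. Hence the variance is $O(1/n)$. All but $o(n)$ of these balls are trees, so the mean tends to $\E\Phi(X+\varphi_0(A_T)g)$.
\end{proof}

\section{Typical processes and the limiting form of the main theorem}\label{ch:typ}

The following notion is weaker than the typicality of \cite{BS,BS2}. With it, the reduction to the tree needs only compactness.

\begin{definition}
An invariant process is \emph{weakly typical} if for every neighborhood $U$ of its law, the probability that $G=G(n,d)$ admits a function $f$ with $\distr(f,G)\in U$ does not tend to $0$.
\end{definition}

\begin{theorem}[Limiting form]\label{limit}
A weakly typical eigenvector process with eigenvalue $\lambda\in\Lambda$ has the law of $\sigma\Psi_\lambda$ for some $\sigma\geq0$.
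\end{theorem}

\begin{proof}[Proof that Theorem \ref{limit} implies Theorem \ref{main}]
For $\delta\geq 0$, let $K_\delta$ be the set of invariant processes such that
\[\E X_o^2\leq1\quad\text{and}\quad\E\Bigl(\sum_{u\sim o}X_u-\lambda X_o\Bigr)^2\leq\delta^2\ \text{ for some }\lambda\in\Lambda.\]
By tightness and Fatou's lemma these sets are compact, and they decrease to $K_0$ as $\delta\to0$. By (F1), with high probability the eigenvalue of every $\delta$-almost eigenvector $v$ with entry sum $0$ is within $2\delta$ of $\Lambda$, and then $\distr(\sqrt n\,v,G)\in K_{3\delta}$.

Let $O$ be the open $\varepsilon$-neighborhood of $\{\sigma\Psi_\lambda:\sigma\in[0,1],\lambda\in\Lambda\}$. By Theorem \ref{limit}, each point of $K_0\setminus O$ has an open neighborhood that with high probability contains no $\distr(f,G)$. Finitely many of these neighborhoods, together with $O$, cover $K_0$. Therefore they cover $K_{3\delta}$ for some $\delta>0$, and this $\delta$ works.
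\end{proof}

Weak typicality will be used only through the next lemma.

\begin{lemma}\label{model}
Let $X$ be a weakly typical eigenvector process with eigenvalue $\lambda$, and let $\mathcal H_n$ be sets of graphs that contain $G(n,d)$ with high probability. Then along some sequence $n\to\infty$ there are $G_n\in\mathcal H_n$ and $f_n\in\R^n$ with
\[\distr(f_n,G_n)\to X,\qquad \|f_n\|^2/n\to\E X_o^2,\qquad \|(A_{G_n}-\lambda)f_n\|^2/n\to0.\]
\end{lemma}

\begin{proof}
The definition gives $G_n$ and $f_n$ with the first property. If we truncate $f_n$ at a fixed level $\pm K$, then all three quantities converge to their counterparts for the truncation of $X$. As $K\to\infty$, that truncation tends to $X$ in $L^2$ at each vertex. So it suffices to truncate $f_n$ at a level that grows slowly enough.
\end{proof}

\section{Switchings}\label{ch:switch}

Fix a directed edge $e$ of $T_d$ and a finite set $S=L\cup e\cup R$, where $L$ lies behind the tail of $e$ and $R$ lies beyond its head. Let $B\subset\R^{L\cup e}$ and $B'\subset\R^R$ be \emph{boxes}, that is, products of dyadic intervals $[j2^{-k},(j+1)2^{-k})$. Let $h$ be a power of $2$ not exceeding any of their sides. For a law $\mu$ on $\R^{V_d}$ we measure conditional dependence across $e$ by
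\[D_h(\mu)=\mu(B\cap B')-\sum_Q\frac{\mu(B\cap Q)\,\mu(B'\cap Q)}{\mu(Q)} .\]
Here $Q$ runs over the dyadic squares of side $h$ in $\R^e$, all boxes are viewed as cylinder sets, and $0/0=0$. Only finitely many $Q$ contribute. The function $x_1x_2/x_3$ is $1$-Lipschitz in each variable on the cone $0\leq x_1,x_2\leq x_3$. Hence $D_h$ is weakly continuous at every law whose one-dimensional marginals have no atoms. Moreover, writing $\mu_S$ for the marginal on $S$,
\begin{equation}\label{lip}
|D_h(\mu)-D_h(\mu')|\leq4\|\mu_S-\mu'_S\|_1 .
\end{equation}

For $y\in\R^n$ put $D(y,G)=D_h(\distr(y,G))$. This depends on $y$ only through the rounded vector $\bar y=h\lfloor y/h\rfloor$. The \emph{type} of a directed edge $(u,u')$ of $G$ is the pair $(\bar y_u,\bar y_{u'})$.

Two directed edges $a=(u,u')$ and $b=(w,w')$ are \emph{separated} if their four endpoints are distinct, and the balls of radius $r$ around them in $G-a-b$ are disjoint and induce trees. If they are separated and have the same type, then replacing them by $a'=(u,w')$ and $b'=(w,u')$ is called a \emph{$y$-switching}. Let $G'$ be the resulting graph. Since $G'-a'-b'=G-a-b$, the map $(G,a,b)\mapsto(G',a',b')$ is an involution. No cycle of length at most $2r+1$ passes through $a$, $b$, $a'$ or $b'$, and every vertex keeps the rounded values of its neighbors. Thus
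\begin{equation}\label{preserve}
G\in\cG_n\ \Longleftrightarrow\ G'\in\cG_n,\qquad\text{and}\qquad A_{G'}\bar y=A_G\bar y .
\end{equation}

The main result of this chapter is the following. It is essential that the rate $\tau$ does not depend on $h$.

\begin{proposition}\label{conc}
For $0<\eta<1$ there is $\tau=\tau(d,S,\eta)>0$ such that the following holds for all $n\geq n_0(d,S,\eta,B,h)$. If $y\in\R^n$ and $\cC\subseteq\cG_n$ is closed under $y$-switchings, then
\[|\{G\in\cC:|D(y,G)|>\eta\}|\leq\exp(-\tau n)\,|\cC| .\]
\end{proposition}

\begin{proof}
For a directed edge $a$ of $G$, let $F_a$ and $H_a$ be the probabilities of $y\circ\phi\in B$ and of $y\circ\phi\in B'$, given $\phi(e)=a$. Let $N_a$ be the number of directed edges with the type of $a$. The edge $\phi(e)$ is uniform, and given $\phi(e)$ the two sides of the covering are independent. Therefore
\[Z(G):=dn\,D(y,G)=\frac12\sum_{(a,b)}\frac{\Delta_{ab}}{N_a},\qquad \Delta_{ab}=(F_a-F_b)(H_a-H_b),\]
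where the sum is over ordered pairs of equal type. We have $|\Delta_{ab}|\leq1$, and $\sum_b 1/N_a=1$ for each $a$. We make three observations.

\emph{(i) A $y$-switching changes $Z$ by at most a constant $K=K(d,S)$.} Identify $a,b$ and their reversals with $a',b'$ and their reversals. Then all types are preserved, and $F$ and $H$ change only on the boundedly many edges within distance $\operatorname{diam}S$ of the switched ones.

\emph{(ii) The pairs that are not separated contribute $o(n)$ to $Z$, uniformly in $y$ and $G\in\cG_n$.} For such a pair there are two possibilities. The first is that one of the edges is within distance $r$ of a cycle of length at most $2r+1$. There are $O(\sqrt n\,rd^r)=o(n)$ such edges. The second is that the two edges are within distance $2r$ of each other. These pairs contribute $O(d^{2r})$ for each type, and $F$ vanishes outside a finite set of types determined by $B$ and $h$.

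\emph{(iii) If $r>\operatorname{diam}S$, a $y$-switching of $(a,b)$ gives $\Delta_{a'b'}(G')=-\Delta_{ab}(G)$.} Indeed, $F_a$ is determined by the type of $a$ and the rounded values on the tree around its tail. Similarly, $H_a$ is determined by the rounded values on the tree around its head. So $F_{a'}=F_a$ and $F_{b'}=F_b$, whereas $H_{a'}=H_b$ and $H_{b'}=H_a$.

Now let $G$ be uniform in $\cC$, and let $\psi(x)=\E\exp(xZ)$ for $0\leq x\leq1/K$. Use (ii), and then symmetrize with the involution and (iii). This gives
\[\psi'(x)\leq o(n)\psi(x)+\frac14\,\E\sum_{(a,b)\text{ separated}}\frac{\Delta_{ab}}{N_a}\Bigl(\exp(xZ(G))-\exp(xZ(G'))\Bigr).\]
By (i), the last difference is at most $2Kx\exp(xZ(G))$ in absolute value. Hence $\psi'/\psi\leq o(n)+dnKx/2$, and so $\log\psi(x)\leq dnKx^2/4+o(n)$. Markov's inequality with $x=\eta/K$ yields
\[\mathbb P(Z>\eta dn)\leq\exp\Bigl(-\frac{3d\eta^2}{4K}\,n+o(n)\Bigr).\]
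The same argument applies to $-Z$, so we may take $\tau=\eta^2/K$.
\end{proof}

\section{The Markov property}\label{ch:markov}

Following \cite{BS}, an invariant process is called \emph{$2$-Markov} if its restrictions to the two sides of an edge are conditionally independent, given the values at the two endpoints.

\begin{proposition}\label{markov}
Let $X$ be a weakly typical eigenvector process with eigenvalue $\lambda\in\Lambda$. Then the independent sum $Y=X+\sqrt t\,\Psi_\lambda$ is $2$-Markov for every $t>0$.
\end{proposition}

\begin{proof}
Root the tree at $e$ and discard one child of every vertex. On each side of $e$, the eigenvector equation recovers the discarded values from $Y_e$ and the remaining values on that side. So it suffices to show that $Y_L$ and $Y_R$ are conditionally independent given $Y_e$ whenever $S=L\cup e\cup R$ is free.

Fix such a set, boxes $B,B'$ and $\eta\in(0,1)$, and take $\tau$ from Proposition \ref{conc}. Choose $\theta>0$ with $1+3\theta\leq\exp(\tau/2)$. Next choose $s$ so small that
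\begin{equation}\label{choice}
s\,(\E X_o^2)^{1/2}<\theta\kappa\qquad\text{and}\qquad\|\mathrm{law}(X_S+W^s_S)-\mathrm{law}(Y_S)\|_1\leq\eta .
\end{equation}
This is possible by Lemma \ref{wave}: the limit of the Gaussian vectors $W^s_S$ is nonsingular by Lemma \ref{free}, so their densities converge in $L^1$. Finally, let $h$ be any admissible mesh with $(d+|z|)h\leq\theta\kappa$. Then $\|(A_G-z)(y-\bar y)\|\leq\theta\kappa\sqrt n$ for all $y$ and $G$.

We first show that vectors with large $D$ occupy little volume. Put
\[\mathcal B_G=\{y\in\cE_G(1+\theta):|D(y,G)|>\eta\},\qquad \cC_y=\{G\in\cG_n:\bar y\in\cE_G(1+2\theta)\}.\]
By \eqref{preserve}, the set $\cC_y$ is closed under $y$-switchings. For $G\in\cG_n$, the triangle inequality gives
\[y\in\cE_G(1+\theta)\ \Longrightarrow\ G\in\cC_y\ \Longrightarrow\ y\in\cE_G(1+3\theta).\]
Applying Proposition \ref{conc} for each $y$ and integrating, we get
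\[\sum_{G\in\cG_n}\vol\mathcal B_G\leq\exp(-\tau n)\int_{\R^n}|\cC_y|\,dy\leq\exp(-\tau n)\sum_{G\in\cG_n}\vol\cE_G(1+3\theta).\]
By \eqref{volume}, the right side is at most $\exp(-\tau n/2+o(n))\,|\cG_n|\,\Omega_n$. Markov's inequality and \eqref{volume} now show that with high probability $G=G(n,d)$ lies in $\cG_n$ and satisfies
\begin{equation}\label{good}
\vol\mathcal B_G\leq\exp(-\tau n/4)\,\vol\cE_G(1).
\end{equation}

Use Lemma \ref{model} to choose $G_n$ among these graphs, together with $f_n$. By \eqref{choice}, for large $n$ we have
\[\|(A-z)f_n\|\leq\|(A-\lambda)f_n\|+s\|f_n\|\leq\theta\kappa\sqrt n .\]
Thus $f_n+\cE_{G_n}(1)\subseteq\cE_{G_n}(1+\theta)$. If $w_n$ is uniform in $\cE_{G_n}(1)$, then \eqref{good} implies that $|D(f_n+w_n,G_n)|\leq\eta$ with probability tending to $1$. Lemma \ref{noise} and the continuity of $D_h$ give $|D_h(X+W^s)|\leq\eta$. By \eqref{lip} and \eqref{choice}, it follows that $|D_h(Y)|\leq5\eta$.

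Let $h\to0$, using martingale convergence, and then let $\eta\to0$. Writing $B=B_L\times B_e$, we obtain
\[\E\bigl[1_{B_e}(Y_e)\operatorname{Cov}\bigl(1_{B_L}(Y_L),1_{B'}(Y_R)\mid Y_e\bigr)\bigr]=0 .\]
Since $B_e$ is an arbitrary box, the conditional covariance vanishes almost surely. Since $B_L$ and $B'$ are arbitrary boxes, this is the required conditional independence.
\end{proof}

\section{The heat equation and the proof of the main theorem}\label{ch:heat}

Graphs play no further role. It remains to prove the following statement.

\begin{proposition}\label{rigid}
Let $X$ be an eigenvector process with eigenvalue $\lambda\in\Lambda$. If the independent sum $Y=X+\sqrt t\,\Psi_\lambda$ is $2$-Markov for every $t>0$, then $X$ is Gaussian.
\end{proposition}

Call the neighbors of the root $1,\dots,d$, and let $C=\{o,1,\dots,d\}$. The vector $Y_C$ lies in the hyperplane $y_1+\dots+y_d=\lambda y_o$, on which $y_o,y_1,\dots,y_{d-1}$ are coordinates. By Lemma \ref{free}, it has a smooth positive density $p$ in these coordinates. As a function on the hyperplane, $p$ is symmetric in $y_1,\dots,y_d$. Let $q(y_o,y_1)$ be the density of $(Y_o,Y_1)$, which is symmetric as well, and put $\ell=\log p-\log q$. All these functions depend on $t$.

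For $1\leq i\leq d$, let $\nabla_i$ be the derivative along the possibly complex vector with entry $1$ at $i$, entry $\zeta$ at $o$, and entry $\zeta^2$ at the other neighbors. By \eqref{zeta} this vector is tangent to the hyperplane. For the linear forms $x_j=y_j-\zeta y_o$ we have
\begin{equation}\label{dual}
\nabla_ix_j=(1-\zeta^2)\delta_{ij}.
\end{equation}
So $\nabla_1,\dots,\nabla_d$ form a basis of the complexified tangent space.

\begin{lemma}\label{mirror}
We have $\nabla_1\ell=0$ everywhere.
\end{lemma}

\begin{proof}
Take a path $M=(o,1,\dots,1',o')$ in which $1$ and $1'$ are at distance $k\geq1$. Let $L=\{2,\dots,d-1\}$, and let $R$ be a mirror image of $L$, consisting of $d-2$ neighbors of $o'$ outside $M$. The sets $M$, $L\cup M$, $M\cup R$ and $L\cup M\cup R$ are free with respect to the edge $\{o,1\}$. On each of them $Y$ has a smooth positive density, which solves the heat equation with coefficients $c_{uv}=c_{\operatorname{dist}(u,v)}$. Hence its logarithm $f$ satisfies
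\begin{equation}\label{heat}
2\partial_tf-\sum_{u,v}c_{uv}\,\partial_u\partial_vf=\Gamma(f,f),\qquad\text{where }\ \Gamma(f,f')=\sum_{u,v}c_{uv}\,\partial_uf\,\partial_vf'.
\end{equation}
By the Markov property at the first and last edges of $M$, the four logarithms have the form
\[f_0,\qquad f_0+\ell,\qquad f_0+\ell',\qquad f_0+\ell+\ell'\]
for every $t>0$, where $\ell'$ is the mirror image of $\ell$. The left side of \eqref{heat} is linear in $f$. So adding the four equations with signs $+,-,-,+$ leaves
\[\Gamma(\ell,\ell')=0 .\]

Fix any point $(y_o,y_1,\dots,y_{d-1})$, and put $\alpha=\sum_{j\in L}\partial_j\ell$, $\beta=\partial_o\ell$ and $\gamma=\partial_1\ell$ at this point. Evaluate $\Gamma(\ell,\ell')$ at a configuration that repeats the same values at the mirror vertices. We get
\[\alpha^2c_{k+4}+2\alpha\beta c_{k+3}+(\beta^2+2\alpha\gamma)c_{k+2}+2\beta\gamma c_{k+1}+\gamma^2c_k=0\qquad\text{for all }k\geq1 .\]
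Let $P=\alpha\zeta^2+\beta\zeta+\gamma$, which is the value of $\nabla_1\ell$. By \eqref{ck}, the left side equals $\operatorname{Re}(\omega P^2\zeta^k)$ if $\zeta$ is not real. If $\zeta$ is real, it equals $\zeta^k\bigl(\frac{d-2}{d}P^2k+\text{const}\bigr)$. In both cases its vanishing for two consecutive values of $k$ gives $P=0$.
\end{proof}

\begin{lemma}\label{star}
The vector $Y_C$ is Gaussian.
\end{lemma}

\begin{proof}
Write $\partial_o,\partial_1$ for the derivatives in the two arguments of $q$. By Lemma \ref{mirror} and the symmetry of $p$,
\begin{equation}\label{score}
\nabla_i\log p=\bigl[(\partial_1+\zeta\partial_o)\log q\bigr](y_o,y_i).
\end{equation}
Applying $\nabla_j$ with $j\neq i$, we find
\begin{equation}\label{mixed}
\nabla_j\nabla_i\log p=\zeta\,m(y_o,y_i),\qquad\text{where }\ m=(\partial_o+\zeta\partial_1)(\partial_1+\zeta\partial_o)\log q .
\end{equation}
Derivatives commute, so $m(y_o,y_1)=m(y_o,y_2)$. Since $d\geq3$, the three variables here are unconstrained. Thus $m$ does not depend on its second argument. But $m$ is symmetric because $q$ is, so $m$ is constant.

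\emph{Case 1: $\zeta$ is not real.} We have
\[m/\zeta=(\partial_o^2+\partial_1^2)\log q+(\zeta+\zeta^{-1})\,\partial_o\partial_1\log q .\]
The number $\zeta+\zeta^{-1}$ is not real, because $|\zeta|\neq1$. Hence both $\partial_o\partial_1\log q$ and $(\partial_o^2+\partial_1^2)\log q$ are constant. The first fact shows that $\partial_o^2\log q$ depends only on $y_o$, and $\partial_1^2\log q$ only on $y_1$. The second then shows that each is constant. So $\log q$ is a quadratic polynomial. By \eqref{score}, all first derivatives of $\log p$ are affine, and $p$ is a Gaussian density.

\emph{Case 2: $\zeta$ is real.} Let $\tilde q$ be the density of the edge in the coordinates $a=y_1-\zeta y_o$ and $b=y_o-\zeta y_1$. Then $\partial_a\partial_b\log\tilde q$ equals the constant $\nu=m/(1-\zeta^2)^2$. Therefore
\[\tilde q(a,b)\,\tilde q(a',b')=\exp(\Xi)\,\tilde q(a,b')\,\tilde q(a',b),\qquad\text{where }\ \Xi=\nu(a-a')(b-b').\]
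Under $\tilde q$ the two coordinates are centered. They are also uncorrelated, because $(1+\zeta^2)c_1-2\zeta=0$ by \eqref{ck}. Consequently $\Xi$ has integral $0$ against both $\tilde q(a,b)\tilde q(a',b')$ and $\tilde q(a,b')\tilde q(a',b)$. Subtracting,
\[\int\Xi\,(\exp(\Xi)-1)\,\tilde q(a,b')\,\tilde q(a',b)=0 .\]
The integrand is positive wherever $\Xi\neq0$, so $\nu=0$ and $m=0$.

By \eqref{dual} and \eqref{mixed}, the mixed derivatives of $\log p$ in the coordinates $x_1,\dots,x_d$ vanish. Thus the variables $\xi_j=Y_j-\zeta Y_o$ are independent and identically distributed. The eigenvector equation and \eqref{zeta} give
\[Y_o-\zeta Y_1=\zeta(\xi_2+\dots+\xi_d),\]
and the left side has the law of $\xi_1$. Iterating $2k$ times, we see that $\xi_1$ is distributed as $(d-1)^{-k}$ times a sum of $(d-1)^{2k}$ independent copies of itself. It is centered with finite variance, so it is Gaussian by the central limit theorem. The vector $Y_C$ is a linear function of $\xi_1,\dots,\xi_d$, so it is Gaussian too.
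\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Starting from an edge, exhaust the tree by repeatedly adding the children of a leaf. By the Markov property, the conditional law of the new values given all earlier ones is that of a star given one of its edges. By Lemma \ref{star}, the new values are therefore a linear function of the earlier ones plus an independent Gaussian vector. So $Y$ is Gaussian for every $t>0$. Letting $t\to0$ shows that $X$ is Gaussian.
\end{proof}

\begin{proof}[Proof of Theorems \ref{limit} and \ref{main}]
By Propositions \ref{markov} and \ref{rigid}, a weakly typical eigenvector process $X$ with eigenvalue $\lambda\in\Lambda$ is Gaussian. It is centered and has the covariances of $\sigma\Psi_\lambda$, where $\sigma^2=\E X_o^2$. This proves Theorem \ref{limit}, and Theorem \ref{main} was deduced from it in Chapter \ref{ch:typ}.
\end{proof}

\section{Several eigenvectors}\label{ch:several}

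\begin{proof}[Proof of Theorem \ref{several}]
We run the same proof with values in $\R^J$, and record the changes. The compactness argument of Chapter \ref{ch:typ} reduces the claim to the Gaussianity of a weakly typical process $X=(X^1,\dots,X^J)$ whose components are eigenvector processes with a common eigenvalue $\lambda\in\Lambda$. Its covariance matrix at distance $k$ is $c_k$ times its covariance matrix at a vertex. Put $Y^j=X^j+\sqrt{t_j}\,\Psi_\lambda^j$, with independent waves and separate parameters $t_j>0$.

Chapter \ref{ch:switch} applies unchanged, with coordinatewise rounding. In Lemma \ref{noise} and Chapter \ref{ch:markov}, replace $\cE_G(\beta)$ by the product of the $J$ ellipsoids belonging to $t_1,\dots,t_J$, and choose $\theta$ with $(1+3\theta)^J\leq\exp(\tau/2)$. We conclude that $Y$ is $2$-Markov for all $t_1,\dots,t_J>0$.

Let an upper index on a derivative indicate the component. The heat equation in $t_j$ involves only derivatives in the $j$th component. So the proof of Lemma \ref{mirror} gives $\nabla_1^j\ell=0$ for every $j$. In Lemma \ref{star}, the function $m$ becomes the matrix
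\[m_{ij}=(\partial_o^i+\zeta\partial_1^i)(\partial_1^j+\zeta\partial_o^j)\log q .\]
Commuting derivatives gives $m_{ij}(y_o,y_1)=m_{ji}(y_o,y_2)$, and the symmetry of $q$ gives $m_{ij}(y_o,y_1)=m_{ji}(y_1,y_o)$. Hence $m$ is a constant symmetric matrix.

In Case 1 we note that
\[0=m_{ij}-m_{ji}=(1-\zeta^2)(\partial_o^i\partial_1^j-\partial_o^j\partial_1^i)\log q .\]
Thus $m_{ij}/\zeta=(\partial_o^i\partial_o^j+\partial_1^i\partial_1^j)\log q+(\zeta+\zeta^{-1})\,\partial_o^i\partial_1^j\log q$, and the argument proceeds as before. In Case 2 we take $\Xi=(a-a')^{T}\nu\,(b-b')$ and use the multivariate central limit theorem. So $Y_C$ is Gaussian, and the proof of Proposition \ref{rigid} shows that $X$ is Gaussian.
\end{proof}

\end{document}
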